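\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\title{A Complexity Dichotomy for Reversible Deterministic Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\G}{\mathcal G}
\newcommand{\one}{\mathbf 1}

\begin{document}
\maketitle

\begin{abstract}
Demaine, Hearn, Hendrickson, and Lynch proved that reachability is PSPACE-complete for a signal moving through three particular reversible gadgets: a Switch, a Reversible Fan-in, and a crossover. We turn this sufficient condition into a classification for systems with the stateless `rotate clockwise' junction. First, for every finite set of reversible deterministic gadgets that can build a Reversible Fan-in, reachability is either in NL or PSPACE-complete, and a finite test tells which. Second, for gadgets with time-reversal symmetry, the same dichotomy holds with no assumption about a Fan-in. Third, we settle their open problem on tunnel gadgets: contrary to the suggested answer, a four-state gadget without interacting tunnels is PSPACE-complete. Fourth, in their original setting without junctions, we weaken the crossover for all twelve planar forms of the Switch and eliminate it for eight.
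\end{abstract}

\section{Introduction}

A system is \emph{reversible} and \emph{deterministic} if every configuration has exactly one predecessor and one successor. Such systems model computation that never erases information, and many of them can be described by a single signal moving through a network of finite-state gadgets. The basic question about a network is \emph{reachability}: will the signal ever arrive at a given place?

Building on Tsukiji and Hagiwara's analysis of Langton's ant \cite{TH}, Demaine, Hearn, Hendrickson, and Lynch \cite{DHHL} showed that three gadgets make reachability PSPACE-complete: the Switch, the Reversible Fan-in, and the A/BA Crossover. They also studied networks with \emph{rotate clockwise}, a stateless three-port junction that sends the signal to the next port in clockwise order. They proved that this junction is PSPACE-complete together with any reversible deterministic gadget that has interacting tunnels, and asked for a characterization of the remaining tunnel gadgets.

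The closest known classifications concern other models or few states. For \emph{one-player} motion planning, where an agent chooses its route, reversible deterministic tunnel gadgets are PSPACE-complete if their tunnels interact and in NL otherwise \cite{DHL}; see \cite{gizmos} for the theory of simulation in that model. For a deterministic signal on directed wires, Morita, Ogiro, Alhazov, and Tanizawa \cite{MOAT} proved that every nondegenerate \emph{two-state} reversible element with at least three inputs simulates all reversible elements. Morita's survey \cite{Morita} leaves elements with more states for future study.

In this paper we allow any number of states and ports. The complexity turns out to depend on \emph{leaks}. Roughly, a gadget leaks if it can be operated forever using certain entrances and exits, while using the same entrances in another order can produce a new exit. Our results are as follows.
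\begin{enumerate}
\item
In Section~\ref{sec:framework} we consider any finite set of reversible gadgets that includes rotate clockwise and can build a Reversible Fan-in. If the set satisfies a decidable condition $(*)$ on its leaks, then it builds a Switch and reachability is PSPACE-complete. Otherwise it cannot build a Switch, and reachability is in NL. So for these systems the theorem of \cite{DHHL} has an exact converse. We do not assume time-reversal symmetry.
\item
In Section~\ref{sec:symmetric} we show that every time-reversal symmetric gadget with any observable memory builds a Reversible Fan-in, given rotate clockwise. This classifies \emph{all} finite sets of symmetric gadgets with rotate clockwise: a single leak gives PSPACE-completeness, and without one the problem is in NL.
\item
In Section~\ref{sec:tunnels} we apply the classification to the first open problem of \cite{DHHL}. Gadgets without interacting tunnels can be PSPACE-complete, and even the 1-toggle is NL-complete.
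\item
In Section~\ref{sec:crossover} we return to planar networks without junctions. The A/BA Crossover can always be replaced by a weaker gadget, and for eight of the twelve cyclic orders of the Switch it can be dropped.
\end{enumerate}
The PSPACE-hardness results in the first three items hold for planar networks, provided the mirror image of rotate clockwise is also allowed.

\section{The Framework}\label{sec:framework}

A \emph{gadget} consists of a finite set $Q$ of states, a finite set $P$ of ports, and a bijection $\delta$ of $Q\times P$. If $\delta(s,a)=(t,b)$, then a signal entering at $a$ in state $s$ exits at $b$ and leaves the gadget in state $t$. We call this a \emph{traversal} $a\to b$. It may happen that $a=b$, with or without a change of state. The gadget is \emph{symmetric} (under time reversal) if $\delta$ is an involution. The \emph{state graph} has an edge from $s$ to $t$ for each traversal. Its in-degrees equal its out-degrees, so each of its components is strongly connected.

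A \emph{network} connects each port to one other port or to itself. \emph{Reachability for $\G$} asks, given a network of copies of gadgets from $\G$, their initial states, a starting port, and a target port, whether the signal ever reaches the target. Direct simulation puts this problem in PSPACE.

We use the following result. Its gadgets are only partly specified: each must implement the listed sequences of traversals, and all sequences obtained from them by taking prefixes and by the rule $X,Y\Rightarrow XX^{-1}Y$.
\begin{itemize}
\item The \emph{Switch} implements $[\text{Set}\to\text{Out},\text{Test}\to\text{T-Out}]$ and $[\text{Test}\to\text{F-Out}]$.
\item The \emph{Reversible Fan-in} implements $[a\to c]$ and $[b\to c]$.
\item The \emph{A/BA Crossover} has ports $A,B,a,b$ in cyclic order, and implements $[A\to a]$ and $[B\to b,A\to a]$.
\end{itemize}

\begin{theorem}[\cite{DHHL}]\label{thm:old}
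Reachability is PSPACE-complete for planar networks of these three gadgets, each possibly started after some of its specified traversals. This holds for every fixed cyclic order of the ports of the Switch.
\end{theorem}

In the hard instances, only specified sequences occur, and the target port is connected to itself.

\subsection{Leaks}

A \emph{walk} of a gadget is a walk in its state graph. Its entrances may be chosen freely, without regard to any network. Consider a nonempty closed walk from a state $s$, and let $I$ and $O$ be the sets of ports that it uses as entrances and as exits. Its \emph{excess} is $|O|-|I|$. We call it \emph{sealed} if its excess is zero and every walk from $s$ with entrances in $I$ has all its exits in $O$. Otherwise we call it \emph{leaky}.

Our hardness condition on a set $\G$ is the following.
\begin{quote}
$(*)$\quad Some gadget in $\G$ has a leaky closed walk of excess at least $0$, and some gadget in $\G$ has a leaky closed walk of excess at most $0$.
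\end{quote}
One leaky walk of excess zero is enough. The condition is decidable. For each $s$, $I$, and $O$, keep only the traversals from $I$ to $O$. A closed walk from $s$ with exactly these port sets exists if and only if the strong component of $s$ uses all of $I$ and $O$, and a graph search tells whether it is sealed.

If the exit of each port is constant on a component of the state graph, then the exits form a permutation of the ports, and every closed walk in the component is sealed. In particular, rotate clockwise has no leaks.

\subsection{Circuits}

It is convenient to split each port into an \emph{input} and an \emph{output}. A \emph{circuit} is a collection of gadgets together with a bijection from their outputs to their inputs, whose pairs we call \emph{wires}. Every network is a circuit, with a wire for each direction of each connection.

\begin{lemma}\label{lem:circuits}
Any circuit can be simulated by a network of the same gadgets and rotate clockwise. The network can be made planar if rotate counterclockwise is also allowed.
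\end{lemma}
\begin{proof}
Attach a rotate to each port $p$, and name its other two ports so that it sends $\text{in}\to p\to\text{out}$. For each wire, connect the corresponding `out' to the corresponding `in.'

Now draw this network with polynomially many crossings. At a crossing, the two incoming ends are adjacent, so we may picture the signal traveling from northwest to southeast or from northeast to southwest. Join the two western ends to a rotate clockwise, join the two eastern ends to a rotate counterclockwise, and connect the third ports of these rotates. Both signals leave in the required direction.
\end{proof}

We therefore work with circuits. By reversibility, the run from any configuration is periodic; we call it an \emph{orbit}. An \emph{open} circuit leaves equally many inputs and outputs unwired. A signal entering an open circuit must eventually leave, because its first configuration has no predecessor and so its run cannot enter a cycle. Hence an open circuit acts as a gadget, and we say that its parts \emph{build} that gadget.

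\subsection{Required Gadgets}

A \emph{procedure} is a pair consisting of an unwired input and an unwired output. The signal \emph{calls} it by entering the input, and it \emph{returns} when the signal leaves at the output. A \emph{slot} is a pair consisting of an unwired output, its \emph{exit}, and an unwired input, its \emph{re-entry}. Usually we insert another procedure, the \emph{body}, between the two. We use three kinds of open circuit.

\paragraph{Relays.}
Take an orbit that crosses two wires $e$ and $f$, and stop it at any moment when the signal is on $e$. Cut $e$ to form a procedure and cut $f$ to form a slot. The result is a \emph{relay}. Its successive calls run the body as many times as the orbit crosses $f$ between successive crossings of $e$.

An \emph{$m$-repeater} runs its body $m$ times per call. An \emph{$m$-divider} runs its body once every $m$ calls. If we close up the procedure and the slot of a repeater, we get an orbit that repeats the word $ef^m$. Exchanging the roles of $e$ and $f$ then gives a divider.

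\paragraph{Sharers.}
A \emph{$k$-sharer} has $k$ procedures and one slot. It is initially \emph{free}. When it is free, a call to any procedure sends the signal to the slot exit and makes it \emph{busy}. When it is busy, a signal at the re-entry returns from the procedure that was called and makes it free again. Nothing else is specified.

A 2-sharer is exactly a Reversible Fan-in, with procedures $a,b$ and slot $c$. A tree of these is a $k$-sharer. Wiring the procedures of an $m$-sharer in series gives an $m$-repeater, so a Reversible Fan-in builds all sharers, repeaters, and dividers.

\paragraph{Bits.}
A \emph{bit} has procedures Set, Unset, and Test, one slot, and a value $0$ or $1$. Set changes $0$ to $1$, and Unset changes $1$ to $0$; neither runs the body. Test preserves the value. It runs the body once if the value is $1$, and not at all if the value is $0$.

\begin{lemma}\label{lem:switch}
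Two bits build a Switch.
\end{lemma}
\begin{proof}
Take bits $T$ and $F$ with values $0$ and $1$. The path from the Switch's Set input to its Out output sets $T$ and unsets $F$. The path from its Out input to its Set output unsets $T$ and sets $F$. The path from its Test input to its Test output tests $T$ and then $F$. The ports T-Out and F-Out are the slots of $T$ and $F$. A signal entering Test leaves at the slot of the bit with value $1$. When it comes back there, it completes the two tests and leaves at Test, with both values unchanged.
\end{proof}

In a circuit, a crossover is just wires. So by Theorem~\ref{thm:old} and Lemma~\ref{lem:circuits}, a Reversible Fan-in and a bit suffice for PSPACE-hardness.

\subsection{Containment in NL}

\begin{lemma}\label{lem:nl}
If a finite set $\G$ does not satisfy $(*)$, then reachability for $\G$ is in NL, and $\G$ does not build a Switch.
\end{lemma}
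\begin{proof}
The leaky walks of $\G$ either all have positive excess or all have negative excess. During one period of an orbit, each visited gadget performs a closed walk. The excesses of these walks sum to zero, since each wire that is used accounts for one entrance and one exit. Therefore all of these walks are sealed.

Next we show that the concatenation of two sealed walks from $s$ is sealed. Let their port sets be $(I_1,O_1)$ and $(I_2,O_2)$, and let $S_j$ be the set of states reachable from $s$ using entrances in $I_j$. Then $\delta$ maps $S_j\times I_j$ into $S_j\times O_j$, and hence onto it. It follows that every walk ending at $s$ with exits in $O_j$ has its entrances in $I_j$.

Let $S$ be the set of states reachable from $s$ using entrances in $I_1\cap I_2$. Then $\delta$ maps $S\times(I_1\cap I_2)$ into $S\times(O_1\cap O_2)$, so $|I_1\cap I_2|\le|O_1\cap O_2|$. By the previous paragraph the same argument applies to $\delta^{-1}$, giving the opposite inequality. So $|I_1\cup I_2|=|O_1\cup O_2|$. The concatenation has excess zero, and is therefore sealed.

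Say that an entrance $p$ \emph{forces} an exit $q$ in state $s$ if every sealed walk from $s$ that uses entrance $p$ also uses exit $q$. This relation is a fixed finite table. Given a circuit, draw an arc from the wire into $p$ to the wire out of $q$ whenever $p$ forces $q$ in the initial state of their gadget. Let $R$ be the set of wires reachable along arcs from the starting wire. We claim that the signal crosses exactly the wires in $R$, which puts the problem in NL.

It crosses all of them, because each visited gadget performs a sealed walk. Conversely, suppose it first leaves $R$ through an exit $q$ of some gadget. None of the entrances used so far on that gadget forces $q$, so each is used by a sealed walk from the initial state that avoids exit $q$. The concatenation of these walks is sealed and avoids exit $q$. Hence those entrances cannot lead to $q$, a contradiction.

Finally, suppose $\G$ builds a Switch. Wire it to repeat
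\[
[\text{Set}\to\text{Out},\ \text{Out}\to\text{Set},\ \text{Test}\to\text{F-Out},\ \text{F-Out}\to\text{Test}],
\]
and wire T-Out to itself. All walks on this orbit are sealed, so signals placed on its wires in any order stay on its wires. But entering Set and then Test leads to T-Out, which is not on the orbit.
\end{proof}

\subsection{PSPACE-Hardness}

Now suppose that $\G$ builds a Reversible Fan-in and satisfies $(*)$. We will build a bit. The plan is to make a circuit that performs a leaky walk over and over, and to store the value in how far the walk has progressed. A test restarts the circuit at a fixed point of the walk. For one value this is harmless, and for the other it triggers the leak. We have no control over what happens after that, but reversibility eventually repairs the damage.

\subsubsection{Matching the counts}

Our circuit will join exits to entrances that are used equally often. Call a list of closed walks \emph{matched} if the nonzero entrance counts and the nonzero exit counts, taken over all ports of all walks in the list, form the same multiset.

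\begin{lemma}\label{lem:match}
Any finite list of closed walks whose excesses sum to zero can be made matched by replacing each walk with a repetition of itself and adding further closed walks of the same gadgets.
\end{lemma}
\begin{proof}
We allow a walk to carry a positive rational weight, which multiplies its counts. At the end, we multiply all weights by a common denominator and read them as numbers of repetitions.

Work in the free abelian group on symbols $[x]$, one for each positive rational $x$. The \emph{defect} of a weighted walk with entrance counts $i_p$ and exit counts $o_p$ is $\sum[o_p]-\sum[i_p]$, with zero counts omitted. Let $\xi=\sum c_x[x]$ be the total defect of our list. Then $\sum c_x=0$ by hypothesis, and $\sum c_xx=0$ because every traversal has one entrance and one exit. We must write $-\xi$ as a sum of defects. We may assume $\xi\ne0$, so some walk has nonzero defect. Restrict its gadget to the component containing it, and let $k$ be the number of ports.

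Let $L\subseteq\mathbb Q^k\times\mathbb Q^k$ be the space of pairs $(i,o)$ of count vectors of rational circulations on the state graph, with negative values allowed. A positive constant circulation gives $(\one,\one)$. So every point of $L$ close enough to $(\one,\one)$ comes from a positive circulation, and hence, by taking an Euler tour, from a weighted closed walk.

Repeating one entrance eventually produces a closed walk that uses only that entrance. The same argument for $\delta^{-1}$ produces a closed walk that uses only a given exit. Thus both projections of $L$ are onto $\mathbb Q^k$. If $\dim L=k$, then $L$ is the graph of an invertible matrix, and these same walks show that the matrix and its inverse are nonnegative with column sums $1$. Such a matrix is a permutation matrix, which would make all defects zero. So $\dim L=k+d$ with $d\ge1$.

Let $H\subset\mathbb Q^k$ be the space of vectors with sum zero, and let $K=\{i:(i,0)\in L\}$. Then $K\subseteq H$ and $\dim K=d$. For a subspace $V\subseteq H$, put $L(V)=\{o:(i,o)\in L\text{ for some }i\in V\}$. This is a subspace of $H$, and
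\[
\dim L(V)=\dim V+d-\dim(V\cap K),
\]
which exceeds $\dim V$ unless $K\subseteq V$. The coordinate permutations of any nonzero vector of $H$ span $H$. So if $V\ne H$, some coordinate permutation $\sigma$ has $K\not\subseteq\sigma V$, and then $\dim L(\sigma V)>\dim V$. Starting from $V=0$, we reach $H$ in finitely many such steps. In particular, there are vectors $w_0=0,w_1,\dots,w_n=(1,-1,0,\dots,0)$ and permutations $\sigma_j$ with $(\sigma_jw_{j-1},w_j)\in L$.

For all sufficiently small rational $\varepsilon>0$, each pair $(\one+\varepsilon\sigma_jw_{j-1},\one+\varepsilon w_j)$ comes from a weighted closed walk. The defects of these walks telescope to $[1+\varepsilon]+[1-\varepsilon]-2[1]$. Exchanging the two sides of $L$ gives the negative of this expression. By scaling weights, there is an $\varepsilon_0>0$ such that
\[
\pm\bigl([x+h]+[x-h]-2[x]\bigr)
\]
is a sum of defects for all rationals with $0<h\le\varepsilon_0x$.

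Choose $h$ so that every $x$ in the support of $\xi$ is an integer multiple of $h$ and satisfies $h\le\varepsilon_0x$. The polynomial $\sum c_xz^{x/h}$ has a double root at $1$, so it is divisible by $(z-1)^2$ over the integers. This writes $-\xi$ as a sum of the displayed expressions.
\end{proof}

\subsubsection{Running a schedule}

\begin{lemma}\label{lem:schedule}
For any matched list, there is a circuit made of sharers and one gadget per walk, with an orbit in which each of these gadgets repeats its walk forever.
\end{lemma}
\begin{proof}
Concatenate the walks, each on its own gadget, into one cyclic schedule of traversals. Pair the used outputs with the used inputs so that paired counts agree. Wire the unused outputs to the unused inputs arbitrarily, and call these the \emph{alarm wires}.

For a pair consisting of an output $x$ and an input $p$, each used $m$ times, make a chain of $D=2m+2$ sharers $S_1,\dots,S_D$. Wire $x$ to the re-entry of $S_1$, the slot exit of each $S_i$ with $i<D$ to the re-entry of $S_{i+1}$, and the slot exit of $S_D$ to $p$. There are two kinds of \emph{operation}, each beginning with a call and ending with a return.
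\begin{itemize}
\item To \emph{traverse}, call the last sharer of a chain, which must be free. The signal crosses a gadget and arrives at the first sharer of some chain. That sharer must be busy, and it returns.
\item To \emph{shift}, call a free $S_i$ while $S_{i+1}$ is busy. Then $S_{i+1}$ returns, so $S_i$ is now busy and $S_{i+1}$ is free.
\end{itemize}

Start each chain with $S_1,\dots,S_{m+1}$ busy. Perform the scheduled traversals in order. After each one, shift until the busy sharers form an initial segment of every chain. In one round a chain gains a busy sharer $m$ times and loses one $m$ times. So before every traversal it has between $1$ and $2m+1$ busy sharers, which means that $S_1$ is busy and $S_D$ is free. After the round, the same sharers are busy as at the start.

This defines a cyclic list of valid operations. Give each sharer a separate procedure for every operation in the list that calls it. Each procedure is then called once and returns once per round, at known places in the list. Join the output at which each operation ends to the input at which the next begins, by a \emph{control wire}. Start each busy sharer as if it had received its last call of the round. The signal then performs the list forever.
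\end{proof}

\subsubsection{Guards}

Once a leak is triggered, the sharers may be entered in unspecified ways. We need to keep the signal from escaping. A \emph{guard} is a procedure that runs its body once per call and has this further property: between calls, signals sent into its re-entry never reach the procedure's output, no matter how many are sent. We only require later calls to work if such signals have left its state as they found it.

\begin{lemma}\label{lem:guard}
A Reversible Fan-in builds a guard.
\end{lemma}
\begin{proof}
It suffices to find a circuit, a state $s$ of it, and wires $a$ and $c$, such that the orbit starting on $a$ in state $s$ crosses $c$, while the orbit starting on $c$ in state $s$ avoids $a$. Indeed, suppose the first orbit crosses $a$ and $c$ respectively $M$ and $N$ times per period. Cut $a$ to form a procedure and $c$ to form a slot. Call the procedure through an $M$-repeater, and put an $N$-divider in the slot. Each call now runs the divider's body once and restores $s$. Between calls, the cut circuit can be entered only at $c$, so it follows the second orbit and never lets the signal out at $a$.

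Let $Z$ be a 2-repeater, viewed as a gadget with two inputs and two outputs, and restricted to the component of its initial state. The exit produced by its re-entry is not constant.

Suppose first that $Z$ has a closed walk with only one entrance $p$ and only one exit $x$. Wire $x$ to $p$, and wire the other output to the other input. For each of these two wires, consider the set of states from which the orbit starting on that wire avoids the other. If the two sets differ, we have found $s$, $a$, and $c$. Otherwise they are a single nonempty set that is closed under both entrances, and so contains every state. Then both exits are constant, a contradiction.

Suppose instead that $Z$ has no such walk. Then a closed walk with a single entrance $p$ has excess $1$, and a closed walk with a single exit has excess $-1$. Apply Lemmas~\ref{lem:match} and~\ref{lem:schedule} to these two walks. We get an orbit in which one copy of $Z$ is entered only at $p$ and uses both exits. Let $a$ be the wire into its other input $q$; the orbit avoids $a$. Choose consecutive traversals of this copy with different exits, first $x$ and then $y$, and consider entering $q$ in the state between them.

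If that exits at $x$, let $s$ be the state of the circuit just after the first traversal, and let $c$ be the wire out of $x$. If it exits at $y$, let $s$ be the state just before the second traversal, and let $c$ be the wire into $p$. In the latter case, a signal starting on $a$ leaves at $y$ and then moves exactly as the scheduled signal would until it next reaches this copy, which it does along $c$. In both cases $s$, $a$, and $c$ are as required.
\end{proof}

\subsubsection{Building a bit}

Choose a leaky closed walk $W$ of a gadget $G\in\G$, with excess zero if possible and negative excess otherwise. Let its port sets be $I$ and $O$. Some walk from its starting state with entrances in $I$ has an exit outside $O$. Otherwise injectivity of $\delta$ would give $|I|\le|O|$, and $W$ would be sealed.

Consider the strong component containing $W$ in the graph of traversals from $I$ to $O$. By the previous paragraph, there are a state $s$ in this component and a port $p\in I$ whose traversal either exits outside $O$ or leaves the component. Hence
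\begin{quote}
$(\dagger)$\quad every closed walk from $s$ that begins by entering $p$ uses an entrance outside $I$ or an exit outside $O$.
\end{quote}
Extend $W$ within the component so that it visits $s$. This does not change $I$ or $O$.

If $W$ has negative excess, then $(*)$ supplies a walk of positive excess, and suitable numbers of copies of the two have total excess zero. So in either case Lemma~\ref{lem:match} gives a matched list containing a repetition of $W$. Build the circuit of Lemma~\ref{lem:schedule}, and write $G$ for the copy that performs this walk.

Let $f$ be the control wire leading to some traverse operation that enters $G$ at $p$. Let $g$ be the control wire leading to some traverse operation that begins while $G$ is in state $s$. By $(\dagger)$, $f\ne g$. Cutting these wires divides a round into two procedures: $A$, which runs from $f$ to $g$, and $B$, which runs from $g$ to $f$.

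Make each of $A$ and $B$ the body of a 2-sharer. Put one procedure of each sharer in the slot of its own guard, and call the guarded procedures Set (for $A$) and Unset (for $B$). Wire the other two in series to form a procedure Step, which runs $A$ and then $B$.

Let $\omega_0$ be the state of this whole circuit with the schedule stopped at $f$, and let $\omega_1$ be the state after Set. Alternating Set and Unset just runs the schedule, and crosses no alarm wire. One round need not restore $\omega_0$ exactly, since sharers may have additional internal state, but by reversibility some number of rounds does. Using further sharers outside the guards, we append the extra rounds to Unset. Now Set takes $\omega_0$ to $\omega_1$, and Unset takes $\omega_1$ to $\omega_0$.

Suppose we call Step repeatedly from $\omega_0$ or from $\omega_1$. The guards block the other two outputs, so every call returns. By reversibility, there is an $n\ge1$ such that $n$ calls restore the starting state in both cases. Let Test call Step through an $n$-repeater.
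\begin{itemize}
\item From $\omega_0$, Test performs $n$ rounds of the schedule and crosses no alarm wire.
\item From $\omega_1$, Test begins by sending the signal along $f$. The schedule is stopped at $g$, so the last sharer of every chain is free and $G$ is in state $s$. The signal therefore enters $G$ at $p$. By the end of Test, $G$ has performed a closed walk, so by $(\dagger)$ the signal has crossed an alarm wire.
\end{itemize}
Choose an alarm wire that Test crosses from $\omega_1$, say $m$ times, and insert an $m$-divider into it. With the divider's slot as its slot, our circuit is a bit.

Together with Lemmas~\ref{lem:circuits}, \ref{lem:switch}, and~\ref{lem:nl} and Theorem~\ref{thm:old}, this proves our main result.

\begin{theorem}\label{thm:main}
Let $\G$ be a finite set of gadgets that contains rotate clockwise and builds a Reversible Fan-in.
\begin{enumerate}
\item If $\G$ satisfies $(*)$, then it builds a Switch, and reachability for $\G$ is PSPACE-complete. This holds even for planar networks if rotate counterclockwise is allowed.
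\item Otherwise $\G$ does not build a Switch, and reachability for $\G$ is in NL.
\end{enumerate}
\end{theorem}

\section{Symmetric Gadgets}\label{sec:symmetric}

We now remove the Fan-in assumption for symmetric gadgets. Write $\varphi_s(p)$ for the exit produced by entering $p$ in state $s$. A gadget \emph{has memory} if some traversal changes $\varphi$. We will show that every symmetric gadget with memory builds a Reversible Fan-in. The main difficulty is that a signal may change the state even when it exits where it entered. Such a change is undone by doing it again, so we arrange for everything to happen an even number of times.

\subsection{Taps}

A \emph{tap} is a procedure with a slot and a base state, satisfying three conditions.
\begin{enumerate}
\item[(T1)] From the base state, two successive signals sent into the re-entry both leave at the slot exit, and together they restore the base state.
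\item[(T2)] A call from the base state runs the body before it returns.
\item[(T3)] Repeated calls from the base state restore it after running the body once or twice in total.
\end{enumerate}

\begin{lemma}\label{lem:tap}
Every symmetric gadget with memory builds a tap.
\end{lemma}
\begin{proof}
To \emph{loop} a port is to wire its output to its own input. A traversal that exits at a looped port is undone at once, so the signal leaves where it entered with the state unchanged. Looping ports preserves symmetry. In each construction below, we loop all ports that are not given another role.

Suppose some $\varphi_s$ is not an involution, say $\varphi_s(a)=c$ and $\varphi_s(c)\ne a$. Then $a\ne c$. Use $a$ as the procedure, $c$ as the slot, and $s$ as the base state. A call performs $a\to c$ and $c\to a$, giving (T2) and (T3). A signal entering $c$ in state $s$ leaves at $c$, and a second one undoes it, giving (T1).

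Now suppose every $\varphi_s$ is an involution. Take a traversal $a\to x$ from $u$ to $v$ with $\varphi_u\ne\varphi_v$. Both maps send $a$ to $x$ and $x$ to $a$, so they differ at a port $p\notin\{a,x\}$. After reversing the traversal if necessary, we may assume that $r=\varphi_v(p)$ is not $p$. Then $r\notin\{a,x\}$ and $\varphi_u(p)\notin\{a,x,r\}$. Use $p$ as the slot and $u$ as the base state, so that (T1) holds as before.

If $a\ne x$, connect port $x$ to port $r$ and use $a$ as the procedure. A call performs $a\to x$ and $r\to p$, runs the body, and then undoes both traversals. This gives (T2) and (T3).

If $a=x$, let the procedure start at the input of $a$ and end at the output of $r$, and wire the output of $a$ to the input of $r$. The first call performs $a\to a$ and $r\to p$, giving (T2). For (T3), regard $p$ as looped too. Because each $\varphi_s$ is an involution, $a$ reflects the signal exactly when $r$ does. A reflection at a port leads to a state where that port reflects again. So on the states reachable from $u$, the ports $a$ and $r$ act as two involutions, which the calls apply alternately. Since $r$ fixes $v$, these states form a path with one fixed point at each end. One period runs along the path and back, and uses each fixed point once. The body runs only in steps that fix the state, so it runs once or twice per period.
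\end{proof}

\subsection{Bursts}

A \emph{$d$-burster} runs its body $d$ times on every $d$th call, and not at all on the other calls.

\begin{lemma}\label{lem:burst}
Every symmetric gadget with memory builds a $d$-burster for some even $d$.
\end{lemma}
\begin{proof}
Let $Z$ be the tap, and let $Z^*$ be the same circuit with all wires reversed. By symmetry, $Z^*$ performs the traversals of $Z$ backwards. Wire each output of $Z$ to the corresponding input of $Z^*$, and each output of $Z^*$ to the corresponding input of $Z$. Exchanging the states of $Z$ and $Z^*$, while leaving the signal on the same one of these four wires, reverses time.

Start both in the base state, with the signal about to call $Z$. The two-way infinite sequence of connecting wires is then symmetric about time zero. By (T2), the next wire is the wire $e$ out of the slot exit of $Z$. By (T1) read backwards, the one after that is the wire $f$ into the re-entry of $Z$. So the crossings of $e$ and $f$ form a periodic word that contains both letters and is symmetric about a point between two letters.

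Number the occurrences of each letter consecutively by integers. Let $\alpha(n)$ be the number of the first $f$ after the $n$th $e$, and let $\beta(n)$ be the number of the first $e$ after the $n$th $f$. These maps are nondecreasing. If a period has $M$ letters $e$ and $M'$ letters $f$, then $\alpha(n+M)=\alpha(n)+M'$ and $\beta(n+M')=\beta(n)+M$.

In $j$ calls, the relay started at the $n$th $e$ runs its body $\alpha(n+j)-\alpha(n)$ times, and similarly for $\beta$. We can nest relays and choose their starting points freely. So for every composition $\theta$ of $\alpha$, $\beta$, and translations of $\mathbb Z$, we can build a procedure whose first $j$ calls run its body $\theta(j)-\theta(0)$ times.

Let $\mathcal S$ be the semigroup generated by the translations $\tau$ and the maps $\beta\tau\alpha$. Its elements commute with translation by $M$. Choose $\rho\in\mathcal S$ whose image meets as few residue classes modulo $M$ as possible, and let $d$ be the smallest gap between points of its image. Then
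\begin{equation}\label{eq:separate}
\theta(n+d)>\theta(n)\qquad\text{for all $\theta\in\mathcal S$ and all $n$,}
\end{equation}
since otherwise $\theta\tau\rho$ would meet fewer classes for a suitable $\tau$. In particular, the fibers of $\rho$ have size at most $d$, while the gaps in its image are at least $d$. The average fiber size equals the average gap, so all of them equal $d$. Thus $\rho$ describes a $d$-burster. Exchanging $\alpha$ and $\beta$ similarly gives a map $\rho'$ that describes a $d'$-burster.

It remains to show that $d$ or $d'$ is even. For every translation $\tau$, the map $\beta\rho'\tau\alpha$ belongs to $\mathcal S$. If $\alpha(n+d)-\alpha(n)<d'$, then some $\tau$ puts these two values in one fiber of $\rho'$, contradicting \eqref{eq:separate}. So $\alpha(n+d)-\alpha(n)\ge d'$ for all $n$, and averaging gives $dM'\ge d'M$. The opposite inequality follows in the same way. Hence $\alpha(n+d)=\alpha(n)+d'$ for all $n$, so our word has a period with $d$ letters $e$ and $d'$ letters $f$. The period starting at the center of symmetry is a palindrome, and in a palindrome at most one letter occurs an odd number of times.
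\end{proof}

\subsection{Building a Fan-in}

Let $d$ be as in Lemma~\ref{lem:burst}. Suppose the period in (T3) consists of $J$ calls and $b\in\{1,2\}$ runs of the body. Exchanging the roles of the procedure and the slot gives a relay that runs its body $dJ/b$ times in any $d$ consecutive calls. From now on, we call each tap through its own copy of this relay. Then $d$ calls run the tap's body exactly $d$ times and restore its base state.

Arrange any number of taps in a ring, wiring the slot exit of each to the re-entry of the next, and cut one of these wires to form a slot for the whole ring. Calling one tap $d$ times sends the signal around the ring $d$ times. By (T1), the other taps let it pass, and they end in their base states because $d$ is even.

Take a ring of $d$ taps. Put $d$ bursters in series, one in each of the $d$ phases, and let each burster call its own tap. Every call to the series fires exactly one burster, and so runs the body of the ring exactly $d$ times. This is a $d$-repeater, from which we also get a $d$-divider.

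Finally, take a ring of two taps. Call each through a $d$-repeater, and put a $d$-divider in the slot of the ring. A call to either repeater runs the divider's body exactly once. This is a 2-sharer, that is, a Reversible Fan-in.

For symmetric gadgets, $(*)$ just says that some closed walk is leaky: reversing a closed walk negates its excess, and a walk of nonzero excess is always leaky. A gadget with a leak has memory, so it builds a Reversible Fan-in. Theorem~\ref{thm:main} and Lemma~\ref{lem:nl} now give a complete classification.

\begin{theorem}\label{thm:symmetric}
Let $\G$ consist of rotate clockwise and any finite set of symmetric gadgets. If some gadget in $\G$ has a leaky closed walk, then reachability for $\G$ is PSPACE-complete, even for planar networks if rotate counterclockwise is allowed. Otherwise it is in NL.
\end{theorem}

Leaks can often be found by looking at a single traversal. Suppose $a\to x$ takes a symmetric gadget from $u$ to $v$, and some port $p$ has $\varphi_u(p)=q$ and $\varphi_v(p)\notin\{a,x,p,q\}$. Then $[a\to x,x\to a,p\to q,q\to p]$ is a leaky closed walk from $u$. For example, any symmetric gadget that implements the Switch is PSPACE-complete with rotate clockwise alone.

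\section{Tunnel Gadgets}\label{sec:tunnels}

In a symmetric \emph{tunnel gadget}, the ports are paired into tunnels. A signal entering a tunnel either crosses it or, if that direction is closed, bounces back without changing the state. The tunnels \emph{interact} if crossing one can open or close a direction of another \cite{DHL}. In that case the test above finds a leak, which recovers the hardness result of \cite{DHHL}. The first open problem there asks for a full characterization, and suggests that gadgets without interacting tunnels might be in P or even L. Theorem~\ref{thm:symmetric} gives the characterization, and it differs from the suggested one.

\begin{corollary}
There is a symmetric gadget with four states and two non-interacting tunnels for which reachability with rotate clockwise is PSPACE-complete.
\end{corollary}
\begin{proof}
The tunnels are $\{a,x\}$ and $\{b,y\}$. The table gives the state after each crossing.
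\begin{center}
\begin{tabular}{|c|c|c|c|}\hline
State & $a\to x$ & $x\to a$ & $b\to y$ or $y\to b$\\\hline\hline
$0$ & $0$ & $0$ & $2$\\
$1$ & $2$ & closed & $1$\\
$2$ & $3$ & $1$ & $0$\\
$3$ & closed & $2$ & $3$\\\hline
\end{tabular}
\end{center}
The second tunnel is always open. Crossing it can only exchange states $0$ and $2$, and in both of these the first tunnel is open in both directions. So the tunnels do not interact. The closed walk $[a\to x,b\to y,b\to y]$ from state $0$ is leaky, because entering $b,a,a$ ends with an exit at $a$.
\end{proof}

Ani et al.\ \cite{ADDHL} found a related phenomenon in the one-player model, where a gadget without interacting tunnels can have a PSPACE-complete \emph{reconfiguration} problem even though its reachability problem is easy.

The bound NL in our theorems is tight. The \emph{1-toggle} \cite{DGLR} is a single directed tunnel that reverses whenever it is crossed.

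\begin{corollary}
Reachability for the 1-toggle and rotate clockwise is NL-complete.
\end{corollary}
\begin{proof}
A closed walk either only bounces at the closed end, or uses both ports as both entrances and exits. Both kinds are sealed, so the problem is in NL. In the language of Lemma~\ref{lem:nl}, the open end forces both exits, and the closed end forces only itself.

Given a directed graph without isolated vertices, take a 1-toggle for each edge. Assign its open end to the tail of the edge and its closed end to the head. Wire the ports assigned to each vertex in a cycle, from the output of each to the input of the next. By the proof of Lemma~\ref{lem:nl}, a signal started on the cycle of one vertex visits exactly the cycles of the vertices reachable from it.
\end{proof}

\section{Removing the Crossover}\label{sec:crossover}

Our last result strengthens Theorem~\ref{thm:old} in its own setting of planar networks without rotates. A \emph{weak crossover} has two crossing tunnels and implements just $[B\to b,A\to a]$, together with the sequences generated from it. It need not implement $[A\to a]$. This is the crossing form of the locking 2-toggle \cite{DHL}. Running its sequence backwards gives its mirror image, so both orientations are available.

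Abbreviate Test, F-Out, T-Out, Set, and Out to $t$, $0$, $1$, $s$, and $o$. Every specified behavior of a Switch consists of moving back and forth along the single sequence
\[
X=[0\to t,\ s\to o,\ t\to 1].
\]
In $X$, each of the ports $0,1,s,o$ is used exactly once. So the connections leading to any two of them may cross at a weak crossover, and we can turn any cyclic order of the Switch into any other. In the order $(t,s,0,1,o)$, merging $0$ and $1$ with a Reversible Fan-in gives an A/BA Crossover, as noted in \cite{DHHL}. Thus weak crossovers always suffice.

Often we can build them. In six of the twelve orders, $s$ and $o$ are not adjacent. They then separate $t$ from $0$ or from $1$, so either the first two or the last two traversals of $X$ form a weak crossover.

For the order $(t,o,s,0,1)$, connect $t$ to port $c$ of a Reversible Fan-in, and connect $o$ to the neighboring port of the Fan-in, which we name $a$. The remaining ports have cyclic order $(b,s,0,1)$. Start the Switch at the beginning of $X$, and start the Fan-in after $b\to c$. The result implements $[0\to b,s\to1]$, so it is a weak crossover. Reading $X$ backwards exchanges $0$ with $1$ and $s$ with $o$, so the same construction handles the order $(t,s,o,1,0)$.

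\begin{theorem}\label{thm:crossover}
For every cyclic order of the Switch, Theorem~\ref{thm:old} holds with the weak crossover in place of the A/BA Crossover. For the eight orders above, reachability is PSPACE-complete for planar networks of just Switches and Reversible Fan-ins.
\end{theorem}

\section{Conclusion}

With rotate clockwise available, leaks determine the complexity of reachability for all symmetric gadgets, and for all sets of reversible gadgets that build a Reversible Fan-in. Our proofs leave three questions open.
\begin{enumerate}
\item Does every reversible gadget with memory build a Reversible Fan-in? This would remove the Fan-in assumption from Theorem~\ref{thm:main}. We proved it for symmetric gadgets. It also holds for nondegenerate two-state gadgets, since each of them builds the 1-toggle, which is RLEM 2-2 in \cite{Morita}.
\item What is the classification for planar networks that have rotate clockwise but not its mirror image?
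\item What happens without rotates? Leaks are then not enough, since the locking 2-toggle alone is easy \cite{DHHL}. In particular, is a crossover needed for the four orders of the Switch not covered by the second part of Theorem~\ref{thm:crossover}?
\end{enumerate}

\end{document}
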